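\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[center]{titlesec}
\titleformat{\section}{\centering\normalsize\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection.}{0.5em}{}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\newcommand{\Proof}{\noindent\textbf{Proof}\hspace{0.3cm}}
\newcommand{\End}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
\textbf{\large CONVERGENCE OF THE SOLUTION SEMIGROUP FOR HAMILTON-JACOBI EQUATIONS WITHOUT MONOTONICITY}
\end{center}
\begin{center}
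Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\sc Abstract.} We study the large time behavior of the equation
\[
\partial_tu+H(x,u,\partial_xu)=0,\qquad u(x,0)=\phi(x),
\]
on a closed manifold, where $H$ is Tonelli in $p$ and Lipschitz, but not monotone, in $u$. We prove that a bounded solution converges as soon as its lower limit is Lyapunov stable. This leads to a necessary and sufficient condition on $H$ for all solutions to converge, with a limit continuous in $\phi$. On the circle, with no further hypothesis, a generic solution either converges or tends to $\pm\infty$. On every manifold of dimension at least two this is false: the bounded nonconvergent solutions can fill an open set of initial data.
\end{quote}

\tableofcontents

\section{Introduction and main results}

Throughout, $M$ is a smooth closed connected Riemannian manifold and $H:T^*M\times\R\to\R$ is of class $C^2$. We are interested in the viscosity solution of
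\begin{equation}\label{hje}
\partial_tu(x,t)+H(x,u(x,t),\partial_xu(x,t))=0,\qquad u(x,0)=\phi(x)\in C(M,\R),
\end{equation}
and in its convergence, as $t\to\infty$, to a viscosity solution of
\begin{equation}\label{hjs}
H(x,v(x),\partial_xv(x))=0.
\end{equation}
Solutions of (\ref{hjs}) will be called stationary solutions. Our standing assumptions are:
\begin{itemize}
\item[\textbf{(H1)}] \textbf{Positive Definiteness}: $\partial^2H/\partial p^2$ is positive definite everywhere;
\item[\textbf{(H2)}] \textbf{Superlinear Growth}: $H(x,0,p)/|p|\to\infty$ as $|p|\to\infty$, uniformly in $x$;
\item[\textbf{(H3)}] \textbf{Uniform Lipschitz}: $|\partial H/\partial u|\leq\lambda$ for some $\lambda>0$.
\end{itemize}
Let $L(x,u,\dot x)=\sup_p\{\langle p,\dot x\rangle-H(x,u,p)\}$, and write the solution of (\ref{hje}) as $T_t\phi(x)$. We call $\{T_t\phi\}_{t\geq0}$ the orbit of $\phi$.

For $H$ independent of $u$, convergence at the critical value is due to Fathi \cite{F}; see also \cite{NR,BS,DS}. Su, Wang and Yan \cite{SWY} extended it to Hamiltonians with a complete characteristic flow which satisfy (H1)-(H3) and the ``proper'' condition
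\begin{itemize}
\item[\textbf{(M)}] \textbf{Monotonicity}: $\partial H/\partial u\geq0$ everywhere.
\end{itemize}
They left aside the question whether these assumptions are optimal. Li \cite{Li} lowered the regularity of $H$, keeping monotonicity.

Without (M), bounded solutions need not converge: Wang, Yan and Zhao \cite{WYZ} found time periodic solutions on the circle. Several sufficient conditions are known. Ruan, Wang and Yan \cite{RWY} proved that a stationary solution is asymptotically stable if $\partial H/\partial u$ has positive average for all its Mather measures, and unstable if one of the averages is negative. They also gave a global version. Ni and Yan \cite{NY} obtained analogues for nonsmooth Hamiltonians of separated form. Global convergence holds when $\partial H/\partial u>0$ on $\{H=0\}$ \cite{XYZ}, and $H=\lambda(x)u+h(x,p)$ is analyzed in \cite{NW,JYZ}. The criteria of \cite{RWY,NY,XYZ} produce an asymptotically stable limit. They therefore exclude neutral situations, such as the one in Fathi's theorem.

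Our first result covers the neutral and the asymptotically stable situations together. A stationary solution $v$ is \emph{stable from above} if for each $\eps>0$ there is $\delta>0$ such that $T_t(v+\delta)\leq v+\eps$ for all $t\geq0$. It is \emph{stable from below} if, likewise, $T_t(v-\delta)\geq v-\eps$. Since $T_t$ preserves order, Lyapunov stability in $C(M,\R)$ means stability from both sides. For a $v$-calibrated curve $\gm:(-\infty,0]\to M$ (see Section 2), put
\begin{equation}\label{I}
I(\gm)=\int_{-\infty}^0\exp\Big(-\int_s^0\frac{\partial L}{\partial u}\big(\gm(\sigma),v(\gm(\sigma)),\dot\gm(\sigma)\big)\,d\sigma\Big)ds\in(0,\infty].
\end{equation}
If the orbit of $\phi$ is bounded, its lower limit $\liminf_{t\to\infty}T_t\phi(x)$ is always a stationary solution \cite{IWWY}.

\begin{Theorem}\label{one}
Let the orbit of $\phi$ be bounded, and let $v=\liminf_{t\to\infty}T_t\phi$. If $v$ is Lyapunov stable, then $T_t\phi\to v$ uniformly. The same conclusion holds under the following weaker pair of conditions:
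\begin{itemize}
\item[(S1)] $v$ is stable from above;
\item[(S2)] each $x\in M$ is the endpoint $\gm(0)$ of a $v$-calibrated curve with $I(\gm)=\infty$.
\end{itemize}
\end{Theorem}

The orbit is not assumed ever to come uniformly close to $v$; proving that it does is the main point. From Theorem \ref{one} we obtain the exact condition that should replace (M).

\begin{Theorem}\label{two}
The following statements are equivalent:
\begin{itemize}
\item[I.] equation (\ref{hjs}) has a solution, and all its solutions are Lyapunov stable;
\item[II.] for every $\phi\in C(M,\R)$, $T_t\phi$ converges uniformly as $t\to\infty$, and the limit depends continuously on $\phi$;
\item[III.] as $t\to\infty$, the maps $T_t$ converge uniformly on each bounded subset of $C(M,\R)$.
\end{itemize}
\end{Theorem}

Under (M) the maps $T_t$ are non-expansive, so I holds whenever (\ref{hjs}) is solvable. This recovers the convergence theorem of \cite{SWY}. Conditions (S1) and (S2) can also be verified directly from $H$.

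\begin{Corollary}\label{three}
Suppose that $\partial H/\partial u\geq0$ on the level set $\{H=0\}$. Then every bounded orbit converges uniformly. If $v$ is a stationary solution, the orbit of every $\phi\geq v$ is bounded.
\end{Corollary}

The same sign condition appears in \cite{RWY}, combined with a finite order nondegeneracy that forces uniqueness. Here $\partial H/\partial u$ may vanish identically on $\{H=0\}$. An example is $H=H_0+\eps\beta(H_0)\sin u$, where $H_0(x,p)$ is Tonelli with critical value $0$, $\beta\in C_c^\infty(\R)$, $\beta(0)=0$ and $\eps$ is small.

We then ask what survives with no stability hypothesis at all. For strongly monotone semiflows, Hirsch \cite{Hi} proved a limit set dichotomy and deduced that generic orbits approach the set of equilibria. His theory does not apply here, because $\phi\leq\psi$ and $\phi\neq\psi$ do not imply $T_t\phi<T_t\psi$. We show that generic convergence holds for all $H$ exactly when $\dim M=1$. Call $\phi$ \emph{exceptional} if $T_t\phi$ tends uniformly neither to a stationary solution, nor to $+\infty$, nor to $-\infty$.

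\begin{Theorem}\label{four}
Let $M$ be the circle.
\begin{itemize}
\item[I.] If $\phi<\psi$ on $M$, then $\limsup_{t\to\infty}T_t\phi(x)\leq\liminf_{t\to\infty}T_t\psi(x)$ for all $x$.
\item[II.] The exceptional set is meagre in $C(M,\R)$. For each $\phi$, there are at most countably many $c\in\R$ such that $\phi+c$ is exceptional.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{five}
Let $\dim M\geq2$. There are a Riemannian metric, a smooth vector field $X$, a smooth function $\alpha$ on $M$ and $\delta_0>0$ with the following property. For
\begin{equation}\label{ex}
H(x,u,p)=\tfrac12|p|^2-\langle p,X(x)\rangle-\alpha(x)u
\end{equation}
and every continuous $\phi$ with $0<\phi<\delta_0$, the orbit of $\phi$ is bounded and does not converge. Moreover, each of these orbits is Lyapunov stable: $\sup_{t\geq0}\|T_t\psi-T_t\phi\|_\infty\leq C_\phi\|\psi-\phi\|_\infty$ for $\psi$ near $\phi$.
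\end{Theorem}

Thus stability of the lower limit in Theorem \ref{one} cannot be replaced by stability of the orbit. Theorem \ref{five} also shows that the generic behavior found in \cite{JYZ} above the critical value does not extend to all equations of that form.

The proofs use the $C^2$ regularity and (H1), so the nonsmooth Hamiltonians of \cite{Li,NY} are not covered. We do not decide whether (S1) or (S2) alone implies convergence.

Changing the speed of a calibrated curve is a classical tool in this subject \cite{F,DS}. Without (M), the cost of such a change is amplified along the rest of the curve, and the new point is that $I(\gm)$ governs this effect. If $I(\gm)=\infty$, the duration of $\gm$ can be changed at an arbitrarily small cost. If $I(\gm)<\infty$, then $v$ is unstable from below.

Section 2 recalls the variational setting, and Section 3 establishes the alternative just described. Theorem \ref{one} and Corollary \ref{three} are proved in Section 4. Sections 5, 6 and 7 contain the proofs of Theorems \ref{two}, \ref{four} and \ref{five}.

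\section{Preliminaries}

\subsection{The action function and the solution semigroup}

The Lagrangian $L$ is $C^2$ and superlinear. At points related by the Legendre transformation we have $L_u=-H_u$, so $|L_u|\leq\lambda$. All curves below are absolutely continuous, with $L(\gm,0,\dot\gm)$ locally integrable. For $\gm:[0,t]\to M$ and $a\in\R$, let $u_{\gm,a}$ solve
\[
\dot u=L(\gm,u,\dot\gm),\qquad u(0)=a.
\]
We call $u_{\gm,a}$ the \emph{height} of $\gm$ started at $a$. By Gronwall's inequality,
\begin{equation}\label{gron}
e^{-\lambda s}(b-a)\leq u_{\gm,b}(s)-u_{\gm,a}(s)\leq e^{\lambda s}(b-a)\qquad(a\leq b).
\end{equation}
Likewise, $f\geq u_{\gm,a}$ whenever $f$ is absolutely continuous, $f(0)\geq a$ and $\dot f\geq L(\gm,f,\dot\gm)$ a.e. For $t>0$ define
\[
h_t(y,a;x)=\inf\{u_{\gm,a}(t):\ \gm(0)=y,\ \gm(t)=x\}.
\]
This is the implicit action function of \cite{WWY1,WWY2}, written in Herglotz's form \cite{CCJWY}. We use the following known facts from these papers. The $C^2$ case is treated in \cite{CCJWY}, and \cite{IWWY,NWY} give the representation formula and the comparison principle even for continuous $H$.

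\begin{Proposition}\label{known}
Assume (H1)-(H3).
\begin{itemize}
\item[(i)] The infimum defining $h_t(y,a;x)$ is attained, and $h$ is locally Lipschitz in $(t,y,a,x)\in(0,\infty)\times M\times\R\times M$.
\item[(ii)] The unique continuous viscosity solution of (\ref{hje}) is $T_t\phi(x)=\min_yh_t(y,\phi(y);x)$. The maps $T_t$ form a semigroup on $C(M,\R)$, whose fixed points are the stationary solutions.
\item[(iii)] If $w$ is a Lipschitz viscosity supersolution of (\ref{hjs}), then $T_tw\leq w$.
\end{itemize}
\end{Proposition}

We record four immediate consequences.
\begin{itemize}
\item[(P1)] The bounds (\ref{gron}) hold for $h_s(y,\cdot\,;x)$. Hence $T_t$ preserves order, is $e^{\lambda t}$-Lipschitz, and commutes with every infimum that is a continuous function. Also $h_1(y,a;x)\to\pm\infty$ as $a\to\pm\infty$, uniformly in $x,y$.
\item[(P2)] $h_{t+s}(y,a;z)\leq h_s(x,h_t(y,a;x);z)$ and $T_{t+s}\phi(z)\leq h_s(x,T_t\phi(x);z)$.
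\item[(P3)] If $|a|\leq K$ and $d(x,y)\leq t\leq1$, then $h_t(y,a;x)\leq a+C_Kt$, as one sees by following a geodesic.
\item[(P4)] $T_1$ maps bounded sets to bounded equi-Lipschitz sets. In particular, bounded orbits are relatively compact.
\end{itemize}

\subsection{Calibrated curves and the lower limit}

A bounded function $w$ is \emph{dominated} if $w(x)\leq h_t(y,w(y);x)$ for all $x,y\in M$ and $t>0$. By (P3), such a function is Lipschitz. A curve $\gm$ is \emph{$w$-calibrated} if
\[
\frac{d}{ds}w(\gm(s))=L(\gm(s),w(\gm(s)),\dot\gm(s))\quad\text{a.e.}
\]

Suppose that $w$ is dominated and that the height of $\gm:[0,t]\to M$ started at $w(\gm(0))$ ends at $w(\gm(t))$. Then $\gm$ is calibrated. Indeed, the height is at least $w\circ\gm$. If it were larger at some time, restarting from the value of $w$ at that time would contradict domination, by (\ref{gron}).

A stationary solution $v$ is dominated. Concatenating minimizers for $v=T_1v$, we see that every $x$ is the endpoint of a $v$-calibrated curve defined on $(-\infty,0]$.

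The next lemma is essentially contained in \cite[Section 6]{IWWY}.

\begin{Lemma}\label{lower}
If the orbit of $\phi$ is bounded, then $v_s:=\inf_{t\geq s}T_t\phi$ increases uniformly to $v=\liminf_{t\to\infty}T_t\phi$, and $v$ is a stationary solution.
\end{Lemma}
\Proof
By (P4), the functions $v_s$, $s\geq1$, are equi-Lipschitz, so the convergence is uniform. By (P1), $T_tv_s=v_{s+t}$. Letting $s\to\infty$ gives $T_tv=v$.
\End

\section{Changing the duration of a calibrated curve}

Let $w$ be dominated, and let $\gm$ be a $w$-calibrated curve on an interval with right endpoint $0$. Put
\[
\ell(s)=L_u(\gm(s),w(\gm(s)),\dot\gm(s)),\qquad m(s)=\exp\Big(-\int_s^0\ell\Big),\qquad I_r=\int_{-r}^0m .
\]
Then $\dot m=\ell m$ and $m(0)=1$. Since $|\ell|\leq\lambda$ and each point of $[-r,0]$ lies in a subinterval of length one when $r\geq1$,
\begin{equation}\label{mI}
m(s)\leq e^\lambda I_r\qquad(-r\leq s\leq0,\ r\geq1).
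\end{equation}
For $|\theta|\leq\frac12$ and $d\in\R$ define
\[
\Lambda(s,\theta,d)=(1+\theta)\,L\Big(\gm(s),w(\gm(s))+d,\frac{\dot\gm(s)}{1+\theta}\Big).
\]
If $\gm$ is traversed in the new time $\int(1+\theta(s))\,ds$, then $\Lambda(s,\theta(s),d)$ is the rate of change, with respect to $s$, of a height which exceeds $w(\gm(s))$ by $d$.

\subsection{A second order expansion}

\begin{Lemma}\label{taylor}
For almost every $s$, we have $H(\gm,w(\gm),L_{\dot x}(\gm,w(\gm),\dot\gm))=0$ and
\begin{equation}\label{exp}
\Lambda(s,\theta,d)\leq\Lambda(s,0,0)+\ell(s)d+C_0(\theta^2+d^2)\qquad(|\theta|\leq\tfrac12,\ |d|\leq1).
\end{equation}
The constant $C_0$, and a bound for $|\dot\gm|$, depend only on $L$ and $\|w\|_\infty$.
\end{Lemma}
\Proof
Calibration gives $L(\gm,w(\gm),\dot\gm)\leq\mathrm{Lip}(w)|\dot\gm|$. By superlinearity, $|\dot\gm|$ is bounded.

Fix a constant $\theta$. On $[s,s+\eps]$, solve $\dot d=\Lambda(\cdot,\theta,d)-\Lambda(\cdot,0,0)$ with $d(s)=0$. Then $w\circ\gm+d$ is the height of the reparametrized arc, so $d(s+\eps)\geq0$ by domination. Since $d=O(\eps)$, we get
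\[
\int_s^{s+\eps}\big(\Lambda(\sigma,\theta,0)-\Lambda(\sigma,0,0)\big)\,d\sigma\geq-C\eps^2.
\]
Hence, for almost every $s$, the inequality $\Lambda(s,\theta,0)\geq\Lambda(s,0,0)$ holds for all rational $\theta\in[-\frac12,\frac12]$. Therefore
\[
0=\partial_\theta\Lambda(s,0,0)=L-\langle L_{\dot x},\dot\gm\rangle=-H.
\]
Now (\ref{exp}) is Taylor's formula on a compact subset of $TM\times\R$.
\End

\subsection{The alternative}

\begin{Lemma}\label{shift}
Let $\tau_0=\min\{C_0^{-1},\frac12e^{-\lambda}\}$. If $\gm$ is defined on $[-r,0]$, $r\geq1$, and $|\tau|\leq\tau_0$, then
\[
h_{r+\tau}\big(\gm(-r),w(\gm(-r));\gm(0)\big)\leq w(\gm(0))+\frac{2C_0\tau^2}{I_r}.
\]
\end{Lemma}
\Proof
On $[-r,0]$ put
\[
\theta(s)=\frac{\tau m(s)}{I_r},\qquad D(s)=\frac{|\tau|}{I_r}\tan\Big(\frac{C_0|\tau|}{I_r}\int_{-r}^sm\Big),\qquad d=mD.
\]
We have $\tan z\leq2z$ on $[0,1]$, so $0\leq D\leq2C_0\tau^2/I_r$. By (\ref{mI}), $|\theta|\leq\frac12$ and $0\leq d\leq1$. Moreover $\dot D=C_0m(D^2+\tau^2/I_r^2)$, which gives
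\[
\dot d=\ell d+C_0(d^2+\theta^2).
\]
By (\ref{exp}), the function $f=w\circ\gm+d$ satisfies $\dot f\geq\Lambda(s,\theta(s),d(s))$. Thus $f$ bounds from above the height of the reparametrized curve started at $f(-r)=w(\gm(-r))$. This curve has duration $\int_{-r}^0(1+\theta)=r+\tau$, and $f(0)=w(\gm(0))+D(0)$.
\End

\begin{Lemma}\label{unstable}
Let $v$ be a stationary solution. If some $v$-calibrated curve $\gm:(-\infty,0]\to M$ has $I(\gm)<\infty$, then $v$ is not stable from below.
\end{Lemma}
\Proof
Take $w=v$. By (\ref{mI}), $N:=\sup m$ is finite. Put
\[
D(s)=\Big(N+C_0\int_{-\infty}^sm\Big)^{-1},\qquad f=v\circ\gm-mD.
\]
Then $0<mD\leq1$, and (\ref{exp}) gives
\[
\dot f=\Lambda(s,0,0)-\ell mD+C_0m^2D^2\geq\Lambda(s,0,-mD)=L(\gm,f,\dot\gm).
\]
Let $\delta>0$. Since $m$ is integrable, there is $r>0$ with $m(-r)\leq N\delta$. Then $f(-r)\geq v(\gm(-r))-\delta$, and so
\[
T_r(v-\delta)(\gm(0))\leq f(0)=v(\gm(0))-\frac1{N+C_0I(\gm)}.
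\]
The last term does not depend on $\delta$.
\End

\section{Convergence of the solution semigroup}

By Lemma \ref{unstable}, stability from below implies (S2). It therefore suffices to prove Theorem \ref{one} under (S1) and (S2). Let $\Omega$ be the set of uniform limits of $T_{t_n}\phi$ with $t_n\to\infty$. It is nonempty and compact, $T_t\Omega\subset\Omega$, and every element of $\Omega$ is at least $v$. Our goal is to show that $v\in\Omega$.

\subsection{Step 1}
We first use (S1).

\begin{Lemma}\label{same}
For every $\psi\in\Omega$, we have $\liminf_{t\to\infty}T_t\psi=v$.
\end{Lemma}
\Proof
Given $\eps>0$, take $\delta$ from (S1). For each $y$ there is $s$ with $T_s\phi(y)<v(y)+\delta$. By compactness of $M$, there are $s_1,\dots,s_N$ with $\min_iT_{s_i}\phi\leq v+\delta$. By (P1),
\[
\min_iT_{t+s_i}\phi\leq T_t(v+\delta)\leq v+\eps\qquad(t\geq0).
\]
Replace $t$ by $t+t_n$, where $T_{t_n}\phi\to\psi$, and pass to the limit. We obtain $\min_iT_{t+s_i}\psi\leq v+\eps$ for all $t\geq0$. Hence $\liminf_{t\to\infty} T_t\psi\leq v$. The opposite inequality holds because $T_t\psi\in\Omega$.
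\End

\subsection{Step 2}
Next we use (S2) to freeze the solution at one point.

\begin{Lemma}\label{freeze}
Let $K\subset\Omega$ be nonempty and compact, with $T_tK\subset K$ for $t\geq0$. For every $x\in M$, the set
\[
K_x=\{\psi\in K:\ T_t\psi(x)=v(x)\text{ for all }t\geq0\}
\]
has the same three properties.
\end{Lemma}
\Proof
Only nonemptiness needs a proof. Let $\gm$ be $v$-calibrated, with $\gm(0)=x$ and $I(\gm)=\infty$. By Lemma \ref{same} and compactness, for each $n$ there is $\psi_n\in K$ with $\psi_n(\gm(-n))=v(\gm(-n))$. Put $U_n(t)=T_{t+n}\psi_n\in K$ for $t\geq-n$. Following $\gm$ gives $U_n(s)(\gm(s))\leq v(\gm(s))$ for $-n\leq s\leq0$. Equality holds, since $U_n(s)\geq v$.

By a diagonal argument, a subsequence of $U_n(t)$ converges at all negative integers $t$, and hence at all real $t$. The limit $U:\R\to K$ satisfies $U(t+s)=T_sU(t)$ for $s\geq0$. The set
\[
S=\{t\in\R:\ U(s+t)(\gm(s))=v(\gm(s))\text{ for all }s\leq0\}
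\]
contains $0$.

Let $t\in S$, $|\tau|\leq\tau_0$ and $s\leq0$. We apply (P2), and then Lemma \ref{shift} to the curve $\gm(s+\cdot)$. For every $r\geq1$,
\begin{align*}
v(\gm(s))\leq U(s+t+\tau)(\gm(s))&\leq h_{r+\tau}\big(\gm(s-r),v(\gm(s-r));\gm(s)\big)\\
&\leq v(\gm(s))+\frac{2C_0\tau^2\,m(s)}{\int_{s-r}^sm}.
\end{align*}
The last term tends to $0$ as $r\to\infty$, so $t+\tau\in S$. It follows that $S=\R$. Taking $s=0$, we get $U(0)\in K_x$.
\End

\subsection{Step 3}

\noindent\textbf{Proof of Theorem \ref{one}}\hspace{0.3cm}
Applying Lemma \ref{freeze} repeatedly, we see that the compact sets $\Omega_x$, $x\in M$, have the finite intersection property. A function belonging to all of them equals $v$. Hence $v\in\Omega$.

Given $\eps>0$, take $\delta$ from (S1) and a time $t_0$ with $T_{t_0}\phi\leq v+\delta$. Then $T_t\phi\leq v+\eps$ for $t\geq t_0$. By Lemma \ref{lower}, also $T_t\phi\geq v-\eps$ for large $t$.
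\End

\noindent\textbf{Proof of Corollary \ref{three}}\hspace{0.3cm}
We begin with a property of the sign of $H$.

\medskip
\noindent\textbf{Claim:} If $H(x,u_1,p)<0$, then $H(x,u,p)<0$ for all $u<u_1$.
\medskip

Otherwise, let $u_0$ be the largest zero of $H(x,\cdot,p)$ below $u_1$. Fix a covector $e\neq0$. For $u\in(u_0,u_1]$, the convex function $\rho\mapsto H(x,u,p+\rho e)$ is negative at $0$. It has two simple zeros $\rho_-(u)<0<\rho_+(u)$, with negative slope at the first and positive slope at the second. By the implicit function theorem and the hypothesis, $\rho_-'\geq0$ and $\rho_+'\leq0$. Hence $H(x,u,p+\rho_\pm(u_1)e)\leq0$ for $u\in(u_0,u_1]$, and by continuity for $u=u_0$. Strict convexity now gives $H(x,u_0,p)<0$, a contradiction.

Let $v$ be any stationary solution and let $c\geq0$. By the claim, $v+c$ is a viscosity supersolution, so $T_t(v+c)\leq v+c$. This proves (S1), and also the assertion about $\phi\geq v$. By Lemma \ref{taylor}, $H=0$ almost everywhere along $v$-calibrated curves. Thus $L_u=-H_u\leq0$ along them, and the integrand in (\ref{I}) is at least $1$. So (S2) holds, and Theorem \ref{one} applies.
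\End

\section{A necessary and sufficient condition}

In this section we prove Theorem \ref{two}. The implication III $\Rightarrow$ II holds because each $T_t$ is continuous.

\subsection{II implies I}
Let $T_\infty\phi$ denote the limit. It is a stationary solution. Suppose that a stationary solution $v$ is not stable from above. Then there are $\eps>0$, $\delta_n\downarrow0$ and times $t_n$ such that
\[
\max_M\big(T_{t_n}(v+\delta_n)-v\big)>\eps.
\]
By (P1), $e^{\lambda t_n}\delta_n>\eps$, so $t_n\to\infty$. For fixed $\delta>0$ and large $n$, we have $T_{t_n}(v+\delta)\geq T_{t_n}(v+\delta_n)$. Therefore $\max_M(T_\infty(v+\delta)-v)\geq\eps$ for every $\delta>0$. This contradicts the continuity of $T_\infty$ at $v$. Stability from below is proved in the same way.

\subsection{I implies III}
Let $B$ be the set of functions with bounded orbit. By Theorem \ref{one}, the orbit of each $\phi\in B$ converges to a Lyapunov stable solution $T_\infty\phi$. Consequently, for each $\eps>0$ there are a neighborhood $V$ of $\phi$ and a time $t_0$ such that
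\begin{equation}\label{locunif}
\|T_t\psi-T_\infty\phi\|_\infty\leq\eps\qquad(\psi\in V,\ t\geq t_0).
\end{equation}
In particular, $B$ is open.

\begin{Lemma}
$B=C(M,\R)$.
\end{Lemma}
\Proof
Fix a stationary solution $v$. The set $\{c:v+c\in B\}$ is an open interval $(c_-,c_+)$ containing $0$. Since $T_t$ preserves order, it is enough to show that $c_\pm=\pm\infty$.

Suppose $c_+<\infty$, and let $0\leq c<c_+$ and $t\geq0$. The inequality $T_t(v+c)\geq v+c_+$ cannot hold on all of $M$, for then $v+c_+$ would belong to $B$. Applying (P2) at a point where it fails, we obtain
\[
T_{t+1}(v+c)\leq\max_{x,y}h_1(y,v(y)+c_+;x).
\]
This bound is independent of $t$ and $c$. Letting $c\uparrow c_+$ gives $v+c_+\in B$, a contradiction.

Suppose $c_->-\infty$, and let $c_-<c\leq0$ and $t\geq0$. For the same reason, $T_{t+1}(v+c)(x)>v(x)+c_-$ at some point $x$. By (P2),
\[
h_1\big(y,T_t(v+c)(y);x\big)>\min v+c_-\qquad\text{for all }y.
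\]
By (P1), $T_t(v+c)$ is then bounded below independently of $t$ and $c$. Letting $c\downarrow c_-$ gives a contradiction again.
\End

Now let $A\subset C(M,\R)$ be bounded. By (P4), $T_1A$ is covered by finitely many of the neighborhoods in (\ref{locunif}). Hence $T_t$ is uniformly Cauchy on $A$ as $t\to\infty$. Theorem \ref{two} is proved.

\section{Generic convergence on the circle}

\subsection{Waiting along a loop}
This subsection is valid in any dimension. We first observe that
\begin{equation}\label{strict}
h_\sigma(y,c;y)<c\ \text{ for some }\sigma>0\quad\Longrightarrow\quad h_t(y,c;y)\leq c\ \text{ for all large }t.
\end{equation}
Indeed, the set of $t$ with $h_t(y,c;y)\leq c$ contains an interval, and it is closed under addition by (P2).

\begin{Lemma}\label{loop}
Suppose $h_\tau(y,a;y)\leq a$ for some $\tau>0$, and let $a'<a<a''$. Then $h_t(y,a';y)\leq a''$ for all large $t$.
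\end{Lemma}
\Proof
By (\ref{strict}) and (P1), we may assume that
\begin{equation}\label{nostrict}
h_t(y,c;y)\geq c\qquad(t>0,\ a'\leq c\leq a'').
\end{equation}
Put $w(x)=\inf_{t>0}h_t(y,a;x)$. Then $w(y)=a$, and $w\leq h_1(y,a;\cdot)$. Since $a\leq h_1(x,h_t(y,a;x);y)$, property (P1) shows that $w$ is bounded below. By (P2), $w$ is dominated.

A minimizer $\gm$ for $h_\tau(y,a;y)=a$ is $w$-calibrated, and so is its periodic extension. By (\ref{nostrict}), the function $c\mapsto u_{\gm,c}(\tau)-c$ has a local minimum at $a$. Its derivative there is $\exp(\int_0^\tau\ell)-1$, which must vanish. Thus $m$ is $\tau$-periodic. Lemma \ref{shift} gives a constant $C$ such that, for all large integers $n$,
\begin{equation}\label{once}
h_{n\tau+\sigma}(y,a;y)\leq a+C/n\qquad(0\leq\sigma\leq\tau_0).
\end{equation}

We show by induction on $j\geq1$ that
\begin{equation}\label{ind}
\limsup_{k\to\infty}\ \max_{0\leq\sigma\leq j\tau_0}h_{k\tau+\sigma}(y,a;y)\leq a.
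\end{equation}
The case $j=1$ follows from (\ref{once}). Let $\sigma_1\in[0,j\tau_0]$ and $\sigma_2\in[0,\tau_0]$. By (P1), (P2) and (\ref{once}),
\[
h_{(k+n)\tau+\sigma_1+\sigma_2}(y,a;y)\leq a+\frac Cn+e^{\lambda(n\tau+\tau_0)}\big(h_{k\tau+\sigma_1}(y,a;y)-a\big)_+.
\]
Letting first $k\to\infty$ and then $n\to\infty$ proves (\ref{ind}) for $j+1$. For $j\tau_0\geq\tau$, (\ref{ind}) says that $\limsup_{t\to\infty}h_t(y,a;y)\leq a$, and the lemma follows.
\End

\subsection{A dichotomy for the action function}

From now on $M=\R/\Z$. The second claim below is a crossing argument of the kind familiar from Aubry-Mather theory.

\begin{Proposition}\label{dich}
If $a'<a$, then $\limsup_{t\to\infty}h_t(y,a';x)\leq\liminf_{t\to\infty}h_t(y,a;x)$.
\end{Proposition}
\Proof
Assume the contrary, and choose real numbers $b,b'$ with
\begin{equation}\label{contra}
\liminf_{t\to\infty}h_t(y,a;x)<b<b'<\limsup_{t\to\infty}h_t(y,a';x).
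\end{equation}
In particular, it is false that $h_t(y,a;x)\leq b$ for all large $t$. Fix a lift $\tilde y\in\R$ of $y$. Call $\gm:[0,t]\to\R$ \emph{admissible} if $\gm(0)=\tilde y$, $\gm(t)$ is a lift of $x$, and $u_{\gm,a}(t)\leq b$. There are admissible curves of arbitrarily long duration.

\medskip
\noindent\textbf{Claim 1:} Let $\gm$ be admissible, $s<s'$ and $\gm(s')-\gm(s)\in\Z$. Then $u_{\gm,a}(s)\leq u_{\gm,a}(s')$. Consequently, deleting the arc $\gm|_{[s,s']}$ and translating the remainder by an integer gives an admissible curve.
\medskip

If the height decreased, then by (\ref{strict}) we could insert at time $s$ a loop of any sufficiently long duration without raising the final height. This would give $h_t(y,a;x)\leq b$ for all large $t$, which is excluded. The second assertion follows from (\ref{gron}).

\medskip
\noindent\textbf{Claim 2:} For each lift $\tilde x$ of $x$, the set $D$ of durations of admissible curves ending at $\tilde x$ is bounded.
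\medskip

Let $\gm_1,\gm_2$ be such curves, with durations $t_1<t_2$ and heights $u_1,u_2$. Put $\delta=(t_2-t_1)/2$. We show that the midpoint $t_1+\delta=t_2-\delta$ belongs to $D$.

Suppose first that $\gm_2(s)=\gm_1(s-\delta)$ for some $s\in[\delta,t_2-\delta]$. If $u_2(s)\leq u_1(s-\delta)$, follow $\gm_2|_{[0,s]}$ and then $\gm_1|_{[s-\delta,t_1]}$. Otherwise follow $\gm_1|_{[0,s-\delta]}$ and then $\gm_2|_{[s,t_2]}$. In both cases we get an admissible curve of the required duration.

If there is no such $s$, then $\gm_2(\delta)-\tilde y$ and $\gm_2(t_2-\delta)-\tilde x$ are nonzero and have the same sign. Hence $\gm_2(s+\delta)-\gm_2(s)$ has opposite signs at $s=0$ and $s=t_2-\delta$, and it vanishes at some $s$. By Claim 1 we may delete $\gm_2|_{[s,s+\delta]}$, which again gives the required duration.

So $D$ contains the midpoint of any two of its points. If it were unbounded, it would be dense in a half-line. By continuity, $h_t(y,a;x)\leq b$ would hold on that half-line. This proves Claim 2.

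\medskip
Let $R$ bound the durations of all admissible curves ending within distance $2$ of $\tilde y$. Given an admissible $\gm:[0,t]\to\R$, put $s_0=0$. Let $s_{j+1}$ be the first time after $s_j$ at which $|\gm-\gm(s_j)|=1$. This cuts $\gm$ into $k\geq0$ loops based at $y$ and a final arc $\gm|_{[s_k,t]}$, whose endpoints are at distance less than $1$.

By Claim 1, we may keep any one loop together with the final arc, and delete the other loops. Hence each loop, and the final arc, lasts at most $R$. The heights $c_j=u_{\gm,a}(s_j)$ satisfy
\[
a=c_0\leq c_1\leq\dots\leq c_k\leq K,
\]
with $K$ independent of $\gm$. The last bound holds because $L\geq-C-\lambda|u|$ and the final arc ends at height at most $b$ after a time at most $R$.

Now take admissible curves $\gm_n$ whose durations tend to infinity. Group consecutive loops of $\gm_n$ into blocks of duration in $[1,1+R]$. The number of blocks tends to infinity, and their total gain in height is at most $K-a$. So there is a block, starting at some height $d_n\in[a,K]$ and lasting some time $\tau_n\in[1,1+R]$, for which
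\[
h_{\tau_n}(y,d_n;y)\leq d_n+o(1).
\]
Along a subsequence, $d_n\to d\geq a$ and $\tau_n\to\tau$, and then $h_\tau(y,d;y)\leq d$.

Let $\eps>0$. By Lemma \ref{loop}, $h_t(y,a';y)\leq d+\eps$ for all large $t$. Fix $n$ with $d\leq d_n+\eps$. The final arc of $\gm_n$ starts at height at least $d_n$. Following that arc, we find by (\ref{gron}) that $h_t(y,a';x)\leq b+2\eps e^{\lambda R}$ for all large $t$. For small $\eps$ this contradicts (\ref{contra}).
\End

\subsection{Proof of Theorem \ref{four}}

Let $\phi<\psi$ and $x\in M$. Choose $t_n\to\infty$ and $y_n\to y$ such that
\[
T_{t_n}\psi(x)=h_{t_n}(y_n,\psi(y_n);x)\longrightarrow\liminf_{t\to\infty}T_t\psi(x).
\]
Take $\phi(y)<a<\psi(y)$. By (P3), there is $\delta>0$ with $h_\delta(y,a;y_n)\leq\psi(y_n)$ for large $n$. Then $h_{t_n+\delta}(y,a;x)\leq T_{t_n}\psi(x)$. By Proposition \ref{dich},
\[
\limsup_{t\to\infty}T_t\phi(x)\leq\limsup_{t\to\infty}h_t(y,\phi(y);x)\leq\liminf_{t\to\infty}h_t(y,a;x)\leq\liminf_{t\to\infty}T_t\psi(x).
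\]
This is statement I.

For $x$ in a countable dense subset of $M$ and rationals $p<q$, let
\[
E(x,p,q)=\Big\{\phi:\ \liminf_{t\to\infty}T_t\phi(x)<p<q<\limsup_{t\to\infty}T_t\phi(x)\Big\}.
\]
By I, this set contains no pair $\phi<\psi$, and hence neither does its closure. So it is nowhere dense, and it meets each line $\phi+\R$ at most once.

If $\phi$ lies in none of these sets, then $T_t\phi(x)$ has a limit in $[-\infty,\infty]$ at each point of the dense subset. We use the inequality $T_{t+1}\phi(z)\leq h_1(y,T_t\phi(y);z)$, valid for all $y,z$, together with (P1). If one of the limits is $+\infty$ or $-\infty$, it shows that $T_t\phi$ tends to that value uniformly. Otherwise it shows that the orbit is bounded, and the orbit then converges uniformly by (P4). In either case $\phi$ is not exceptional. This proves II.
\End

\section{Failure of generic convergence in higher dimension}

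For the Hamiltonian (\ref{ex}) we have $L=\frac12|\dot x+X|^2+\alpha u$, so the equation for the height is linear. Solving it and reversing time, we obtain
\begin{equation}\label{formula}
T_t\phi(x)=\inf_{q(0)=x}\Big\{W(t)\phi(q(t))+\frac12\int_0^tW(r)|\sigma(r)|^2\,dr\Big\},
\end{equation}
where $q:[0,t]\to M$ and
\[
\sigma=\dot q-X(q),\qquad W(r)=\exp\int_0^r\alpha(q).
\]
We shall arrange that the relevant curves pass near two saddle points of $X$. The weight $W$ grows near the first and decays near the second. In between it is so large that the curve cannot be steered cheaply, and at the end it retains a factor which oscillates with $t$.

\subsection{The construction}

Let
\[
G(s)=(1+s^2)^{1/4}\sin^2\big(\log(1+s^2)\big).
\]
Then $G\geq0$, $G(0)=0$, $|G'|\leq3$, and $G^{(j)}(s)=O(|s|^{1/2-j})$ at infinity. The function $G$ vanishes along one sequence tending to $+\infty$, and it tends to $+\infty$ along another.

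Let $n=\dim M$. In a chart of $M$ take the box
\[
Q=\{(y,z,\zeta)\in[-2,2]\times[-4,4]\times[-1,1]^{n-2}\},
\]
and choose a metric on $M$ that is Euclidean near $Q$. For $|y|<\pi/2$ put $Y=\sinh(\tan y)$ and
\begin{equation}\label{data}
X=\Big(\frac{\cos z}{Y'(y)},\ \sin z,\ 0\Big),\qquad\alpha=3\cos z\tanh Y+\frac{1+\cos z}2\,G'(Y).
\end{equation}
For $\pm y\geq\pi/2$, extend $1/Y'$ and $G'(Y)$ by $0$, and $\tanh Y$ by $\pm1$. These extensions are smooth. Indeed, $|Y|$ grows exponentially in $1/\cos y$, and every derivative of the three functions is bounded near $y=\pm\pi/2$ by $|Y|^{-1/2}$ times a power of $1/\cos y$. Finally, extend $X$ and $\alpha$ smoothly from $Q$ to $M$ in any way.

\subsection{Curves of small cost}

\begin{Lemma}\label{cheap}
There are constants $\eta,C_1>0$ with the following property. Let $q:[0,t]\to M$ satisfy $q(0)=(0,z_0,0)$ with $|z_0|\leq1$, and $\int_0^tW|\sigma|^2\leq\eta$. Then $q$ stays in $Q$, and
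\[
\big|\log W(t)-3|2r_1-t|-G(r_1)\big|\leq C_1.
\]
Here $r_1$ is the first zero of $\cos z(r)$, and $r_1=t$ if there is none.
\end{Lemma}
\Proof
We put $\eta=\eps\kappa$, with $\eps,\kappa\in(0,1)$ chosen below. Consider any interval $[0,\rho]$ on which
\begin{equation}\label{boot}
q\in Q,\qquad|y|<\pi/2,\qquad W\geq\kappa\cosh^3Y.
\end{equation}
For the moment, define $r_1$ with respect to $[0,\rho]$. Below, $C$ and $O(1)$ involve only absolute constants. On $[0,\rho]$ we have
\[
\dot Y=\cos z+e,\qquad\dot z=\sin z+\sigma_2,\qquad\text{where }e=Y'(y)\sigma_1.
\]
Put $\omega=|\sigma|\cosh^{3/2}Y$, so that $\int_0^\rho\omega^2\leq\eps$. Since
\[
Y'=\sqrt{1+Y^2}\,(1+\operatorname{arsinh}^2Y)\leq C\cosh^{1/2}Y,
\]
we have $|e|+|\sigma|\leq C\omega\sech Y$.

The function $B=(\tanh Y-2)\cos z$ satisfies $|B|\leq3$ and
\begin{align*}
\dot B&\geq\sin^2z+\cos^2z\sech^2Y-|e|-3|\sigma_2|\\
&\geq\tfrac14(\sin^2z+\sech^2Y)-C\omega^2.
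\end{align*}
Integrating, and then using the Cauchy-Schwarz inequality, we get
\begin{equation}\label{ints}
\int_0^\rho(\sin^2z+\sech^2Y)\leq C,\qquad\int_0^\rho(|e|+|\sigma|)\leq C\sqrt\eps.
\end{equation}
Fix $\eps$ so that the last bound is at most $\frac14$. Then $|\zeta|\leq\frac14$. Also $|z|\leq\pi+\frac14$, because $z\sin z\leq0$ for $\pi\leq|z|\leq4$.

Before $r_1$ we have $\cos z\geq0$, so $1-\cos z\leq\sin^2z$. Since $\frac{d}{dr}\cos z\leq|\sigma_2|$, after $r_1$ we have $\cos z\leq\frac14$, so $1+\cos z\leq\frac43\sin^2z$. By (\ref{ints}),
\begin{equation}\label{sign}
\int_0^{r_1}(1-\cos z)+\int_{r_1}^\rho(1+\cos z)\leq C.
\end{equation}
It follows that
\begin{equation}\label{tent}
Y(r)=r_1-|r-r_1|+O(1).
\end{equation}

Next, (\ref{data}) gives
\[
\frac{d}{dr}\big(\log W-3\log\cosh Y\big)=\frac{1+\cos z}2\,G'(Y)-3e\tanh Y.
\]
By (\ref{ints}) and (\ref{sign}), the right side equals $G'(Y)\dot Y$ on $[0,r_1]$ and $0$ on $[r_1,\rho]$, up to an error whose $L^1$ norm is $O(1)$. Using (\ref{tent}) and $|G'|\leq3$, we obtain
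\begin{equation}\label{weight}
\big|\log W(r)-3\log\cosh Y(r)-G(\min\{r,r_1\})\big|\leq C_2,
\end{equation}
where $C_2$ does not depend on $\kappa$.

Take $\kappa=\frac12e^{-C_2}$. As $G\geq0$, (\ref{weight}) gives $W\geq2\kappa\cosh^3Y$. By (\ref{tent}), $|Y|\leq t+C$, so $y$ stays away from $\pm\pi/2$. We have also seen that $z$ and $\zeta$ stay away from the faces of $Q$. Thus (\ref{boot}) holds near $r=0$, and it holds with a fixed margin for as long as it holds at all. By continuity it holds on $[0,t]$. The lemma now follows from (\ref{tent}) and (\ref{weight}) at $r=t$.
\End

\subsection{Proof of Theorem \ref{five}}

Let $\phi>0$. By (\ref{formula}), $T_t\phi\geq0$. At the point $x_*=(\pi/2,\pi,0)$ we have $X=0$ and $\alpha=-3$, so $T_t\phi(x_*)\leq\max\phi$. By (P2), the orbit of $\phi$ is bounded.

Let $x_0=(0,0,0)$. Since $|G'|\leq3$, we have $3|2r_1-t|+G(r_1)\geq G(t/2)$ for every $r_1$. Hence (\ref{formula}) and Lemma \ref{cheap} give
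\[
T_t\phi(x_0)\geq\min\big\{\eta/2,\ e^{G(t/2)-C_1}\min\phi\big\}.
\]
Therefore $\limsup_{t\to\infty}T_t\phi(x_0)\geq\eta/2$.

For large $t$, consider the integral curve of $X$ starting at $x_t=(0,2\arctan e^{-t/2},0)$. For this curve $\sigma=0$ and $z(r)=2\arctan e^{r-t/2}$, so $r_1=t/2$. By Lemma \ref{cheap},
\[
T_t\phi(x_t)\leq e^{G(t/2)+C_1}\max\phi.
\]
Now $x_t\to x_0$, and the orbit is equi-Lipschitz for $t\geq1$. Taking times with $G(t/2)=0$, we get $\liminf_{t\to\infty}T_t\phi(x_0)\leq e^{C_1}\max\phi$. So $T_t\phi(x_0)$ does not converge if $0<\phi<\delta_0:=\frac14\eta e^{-C_1}$.

It remains to prove stability. For $0\leq\eps<1$, formula (\ref{formula}) shows that
\[
T_t((1+\eps)\phi)\leq(1+\eps)T_t\phi,\qquad T_t((1-\eps)\phi)\geq(1-\eps)T_t\phi.
\]
If $\|\psi-\phi\|_\infty=\eps\min\phi$, then $(1-\eps)\phi\leq\psi\leq(1+\eps)\phi$. Hence $\|T_t\psi-T_t\phi\|_\infty\leq\eps\sup_{s\geq0}\|T_s\phi\|_\infty$ for all $t\geq0$. Theorem \ref{five} is proved.
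\End

\end{document}
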